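# From well- to better-quasi-ordering for ordered sets of any finite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouzet and Zaguia proved that well-quasi-ordered hereditary classes of posets of width at most two are better-quasi-ordered, together with their countable members. We extend their theory to every finite width. The class of countable members is bqo as soon as it is wqo. It is bqo if the finite members are wqo with one constant, and labelled bqo if they are wqo with two constants. For the finite members, Rado's poset is the only obstruction to passing from wqo to bqo. This obstruction occurs already in width three, and for permutation graphs, which answers Pouzet's wqo-versus-bqo problem negatively. We also construct wqo hereditary graph classes with superexponential profile.

## 1. Introduction

Structures are taken up to isomorphism and compared by embeddability. "Countable" includes finite, and "almost all" means all but finitely many. For a hereditary class $\mathcal C$ of finite structures, $\widetilde{\mathcal C}$ is the class of countable structures whose age is contained in $\mathcal C$.

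A class is *$n^-$-wqo* if its members with $n$ distinguished points are wqo. It is *labelled bqo* (*labelled wqo*) if it remains bqo (wqo) when the points are labelled by any bqo (wqo).

### Previous results

Let $\mathcal C$ be a hereditary class of finite posets of width at most two. Pouzet and Zaguia [PZ, Theorems 10 and 7] proved:

- if $\mathcal C$ is wqo, then $\widetilde{\mathcal C}$ is bqo;
- if $\mathcal C$ is $2^-$-wqo, then $\widetilde{\mathcal C}$ is labelled bqo.

For general hereditary classes of finite signature, they ask:

- whether wqo implies bqo (Problem 2, and Problem 6 for permutation graphs);
- whether $2^-$-wqo implies labelled wqo (Problem 3);
- whether $\widetilde{\mathcal C}$ is bqo when $\mathcal C$ is labelled bqo (Problem 4);
- whether wqo forces at most exponentially many members of each size (Problem 5).

Since then, Dumas and Lopez [DL] and Duron, Mählmann and Toruńczyk [DMT] have proved that a hereditary graph class that is wqo with two *labels* is labelled wqo and has bounded clique-width, hence at most exponential profile. These theorems concern finite graphs with arbitrary two-colourings, and do not address constants or bqo. For countable posets, bqo was also known for chains [L], series-parallel orders [T], and classes with finitely many prime members (Delhommé and McKay; see [PZ, §6]). To my knowledge, nothing general was known in width three or more.

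### New results

Call a poset *sequential* if it is the union of a finite set and finitely many chains of type $\omega$ or $\omega^*$.

**Theorem A.** *Let $\mathcal C$ be a hereditary class of finite posets of bounded width.*

**(a)** *If $\widetilde{\mathcal C}$ is wqo, then $\widetilde{\mathcal C}$ is bqo.*

**(b)** *If $\mathcal C$ is $1^-$-wqo, then $\widetilde{\mathcal C}$ is bqo.*

**(c)** *If $\mathcal C$ is $2^-$-wqo, then $\widetilde{\mathcal C}$ is labelled bqo and $\mathcal C$ is labelled wqo.*

**(d)** *The following are equivalent:*

1. *$\mathcal C$ is bqo.*
2. *$\mathcal C$ is wqo and does not embed Rado's poset.*
3. *The ages contained in $\mathcal C$ are wqo under inclusion.*
4. *$\mathcal C$ is wqo, and every age contained in $\mathcal C$ is the age of a sequential poset.*

Part (c) solves Problems 3 and 4 for every finite width. Two constants are needed there: the age of $\mathbb Z$, with $x$ strictly below $y$ when $x+2\le y$, is $1^-$-wqo but not labelled wqo.

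In width two, [PZ] shows that the constant in (b) can be dropped. This is false in every larger width.

**Theorem B.** *There is a hereditary class of finite posets of width at most three and dimension at most two that is wqo but not bqo. The same holds for a class of $4321$-avoiding permutations and for a hereditary class of permutation graphs.*

**Theorem C.** *For every function $\varepsilon(n)\to0$, some wqo hereditary class of graphs has at least $n^{\varepsilon(n)n}$ non-isomorphic $n$-vertex members for all large $n$.*

Thus Problems 2, 5 and 6 have negative answers.

**Sources of ideas.** Section 3 borrows the use of minimal closed sets from topological dynamics. The sums and strands of Section 4 resemble the sums and coils of [BBR]. Section 6 uses the word encoding of geometric grid classes [AABRV], and its rigidity lemma is akin to the recovery of distances in [AS]. Section 7 modifies the power graphs of [LRZ].

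## 2. Standard facts

For infinite $S\subseteq\mathbb N$, let $[S]^\omega$ be the set of infinite subsets of $S$, and put $A^-=A\setminus\{\min A\}$. An *array* is a map $f:[S]^\omega\to Q$ such that each $f(A)$ is determined by a finite initial segment of $A$. It is *bad* if $f(A)\not\le f(A^-)$ for all $A$. A quasi-order is *bqo* if it has no bad array.

We use the following facts; see [F, P].

- A wqo is a finite union of ideals, and its down-sets satisfy the descending chain condition. The ideals of a hereditary class are the ages contained in it.
- Finite words over a wqo are wqo (Higman). Countable chains labelled by a bqo are bqo (Laver [L]).
- An array with finite range is constant on some $[S']^\omega$ (Nash-Williams).
- Finite orders and well-orders are bqo. So are finite unions and products of bqos, and quasi-orders with an order-reflecting map into a bqo. The down-sets of a bqo are wqo under inclusion.
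- The down-sets of a wqo $Q$ are wqo if and only if $Q$ does not embed Rado's poset [R]. This poset consists of the pairs $i<j$ in $\mathbb N$, with $(i,j)\le(k,l)$ if $j<k$, or if $i=k$ and $j\le l$.
- A poset of finite width $w$ is a union of $w$ chains (Dilworth).

**Lemma 1** (folklore). *If each element of $Q$ is below almost all elements, then $Q$ is bqo.*

*Proof.* A bad array $f$ is constant on the sets $A$ beginning with some finite set $s$. For these $A$, badness leaves finitely many values for $f(A^-)$, and by induction finitely many for $f(A\setminus s)$. This gives a bad array with finite range, which is impossible. ∎

## 3. Reduction to sequential posets

**Proposition 2.** *Let $\mathcal C$ be an age of posets of width at most $w$. Suppose that $\mathcal C$ is $1^-$-wqo, or that the ages contained in $\mathcal C$ are wqo under inclusion. Then $\mathcal C$ is the age of a sequential poset.*

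*Proof.* Let $P$ be a countable poset with age $\mathcal C$, and fix a cover of $P$ by $w$ chains.

**Compactification.** Let $\mathcal U$ be the set of up-sets of $P$. Embed $P$ in $\{0,1\}^{\mathcal U}$ by membership, and let $\widehat P$ be its closure, ordered coordinatewise. This order is closed, and monotone sequences converge. The closure $\overline C$ of a chain $C$ is a chain, so $\widehat P$ has width at most $w$. Each $x\in P$ is isolated, by the coordinates ${\uparrow}x$ and ${\uparrow}x\setminus\{x\}$.

Every order-preserving map $\phi:P\to\widehat P$ extends uniquely to a continuous order-preserving self-map of $\widehat P$. The extension is given by $\phi(p)_U=p_{U'}$, where $U'=\{x\in P:\phi(x)_U=1\}$.

For finite $F\subseteq P$, let $\mathcal E_F$ be the closure in $\widehat P^F$ of the set of embeddings $F\to P$. Call $\phi:P\to\widehat P$ a *limit map* if $\phi|_F\in\mathcal E_F$ for all $F$. Limit maps preserve order and form a closed subset of $\widehat P^P$.

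If $\phi$ is a limit map and $g\in\mathcal E_F$, then $\phi\circ g\in\mathcal E_F$. This is clear when $g$ is an embedding into $P$, and follows in general by continuity. Hence limit maps are closed under composition.

Call a closed subset of $\widehat P$ *full* if it contains the range of a limit map. By compactness and Zorn's lemma there is a minimal full set $K$. Let $\Sigma$ be the set of limit maps with range in $K$, and put $m=w!$.

**Claim 1.** *For every $\phi\in\Sigma$, the map $\phi^m$ is the identity on $K$.*

For $x\in P$, two of $x,\phi x,\dots,\phi^wx$ are comparable or equal. Hence $(\phi^{mn}x)_{n\ge1}$ is monotone. Its limit $\psi(x)\in K$ is fixed by $\phi^m$. Since $\psi$ is a limit map, the fixed points of $\phi^m$ in $K$ form a full set. Minimality proves the claim.

In particular, some $e\in\Sigma$ is the identity on $K$, and $\phi(p)>p$ is impossible for $\phi\in\Sigma$ and $p\in K$.

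**Claim 2.** *Suppose $a\le p<q$, with $a\in P$ and $p,q\in K$. There is a finite $F\ni a$ such that no embedding $f:F\to P$ has $f(a)\ge q$.*

Otherwise, compose such embeddings with $e$ and apply compactness. We obtain $\phi\in\Sigma$ with $\phi(a)\ge q$. Then $\phi(p)\ge q>p$, a contradiction.

**Claim 3.** *The set $K\setminus P$ is finite.*

Otherwise, for some chain $C$ of the cover, $(\overline C\cap K)\setminus P$ contains a strictly monotone sequence. By symmetry, assume $p_0<p_1<\cdots$. The interval $(p_n,p_{n+2})$ of $\overline C$ is a relative neighbourhood of $p_{n+1}$, so it contains infinitely many points of $C$.

Put $Z_n=C\cap(p_{5n},p_{5n+2})$ and choose $a_n\in C\cap(p_{5n+2},p_{5n+4})$. Apply Claim 2 to $a_n<p_{5n+4}<p_{5n+5}$ to obtain $F_n$. For $n<l$, no embedding $F_n\to P$ sends $a_n$ above a point of $Z_l$. Therefore $(F_n,a_n)$ does not embed in $(F_l,a_l)$.

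Moreover, $\operatorname{Age}(F_n\cup Z_n)\not\subseteq\operatorname{Age}(F_l\cup Z_l)$. Indeed, take $F_n$ together with $|F_l|+1$ points of $Z_n$. An embedding of this set in $F_l\cup Z_l$ would send one of those points into $Z_l$, and would send $a_n$ above it. Thus both alternative hypotheses fail, which proves the claim.

**Conclusion.** Consider the intervals $[x,y]$ of the chains $\overline C$ that have $x,y\in C$ and contain no point of $K\setminus P$. List them as $S_1,S_2,\dots$. Each $S_j\cap K$ is compact and consists of isolated points, so it is finite and $S_j\setminus K$ is closed.

Exhaust $P$ by finite sets $P_1\subseteq P_2\subseteq\cdots$. Since $K$ is full, there are embeddings $f_n:P_n\to P$ avoiding $S_j\setminus K$ for all $j\le n$. The poset $M=\bigcup_n f_n(P_n)$ has age $\mathcal C$ and meets each $S_j$ in a finite set.

The points of $(\overline C\cap K)\setminus P$ therefore cut $M\cap C$ into finitely many chains whose bounded intervals are finite. Each such chain embeds in $\mathbb Z$. So $M$ is sequential. ∎

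## 4. Coloured sums

A *frame* is a finite nonempty poset $(I,\le)$ of colours, with positive integers $w_i$ for $i\in I$ and an irreflexive relation $\ll$ contained in $\le$, such that
$$i'\le i\ll j\le j'\quad\Longrightarrow\quad i'\ll j'.\tag{1}$$
Two colours are *linked* if they are comparable or equal, and neither is $\ll$ the other. We also require the graph of linked pairs to be connected.

An *$I$-poset* is a poset with a colouring $c$ by $I$ such that colour $i$ has width at most $w_i$, and
$$c(x)\ll c(y)\ \Longrightarrow\ x<y\ \Longrightarrow\ c(x)\le c(y).$$
Embeddings of $I$-posets preserve colours unless they are called *uncoloured*.

For distinct $x,y$, write $x\prec y$ if both of the following hold:
$$x<y\iff c(x)\le c(y),\qquad\qquad y<x\iff c(y)\ll c(x).$$
Write $x\to y$ if $x\ne y$ and $x\not\prec y$. Directly from the definitions,
$$x\prec y\text{ and }c(x),c(y)\text{ linked}\quad\Longrightarrow\quad y\to x.\tag{2}$$
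*Paths* and *distances* refer to this digraph and are directed. An $I$-poset is *connected* if the digraph is strongly connected.

The *sum* $\bigoplus_t X_t$ of a linearly ordered family of $I$-posets is their disjoint union, with $x\prec y$ whenever $x$ lies in an earlier summand than $y$. This is again an $I$-poset. To check transitivity, let $x<y<z$. If either step goes to an earlier summand, then $c(x)\ll c(z)$ by (1). Otherwise $c(x)\le c(z)$, and either all three points share a summand or $z$ lies in a later summand than $x$. In each case $x<z$.

In a sum, no arrow goes to a later summand. Conversely, every $I$-poset is a sum of its strong components: linearly extend the reverse of their reachability order.

A finite $I$-poset is *rich* if, for each $i$, it contains an antichain of $w_i$ points of colour $i$.

**Lemma 3.** *If an $I$-poset contains $B_1\oplus\dots\oplus B_n$ with every $B_t$ rich, then each path from $B_1$ to $B_n$ has length at least $n-1$.*

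*Proof.* Let $h(z)$ be the largest $t$ such that $B_t$ has a point $z'\le z$ of colour $c(z)$. Put $h(z)=0$ if there is none. Then $h=t$ on $B_t$.

Suppose $h(y)\ge h(x)+2$. By richness, $x$ is comparable with some $x'\in B_{h(x)+1}$ of its own colour, and necessarily $x<x'$. Choose $y'\in B_{h(y)}$ of colour $c(y)$ with $y'\le y$. From $x'\prec y'$ we get $x\prec y$. Hence $h$ increases by at most one along an arrow. ∎

Fix a rich $B$. Let $W$ be the sum of $|I|^{|B|}+1$ copies of $B$, and put
$$X^+=W\oplus X\oplus W.$$
For an automorphism $\sigma$ of the frame, let $\sigma X$ be $X$ recoloured by $\sigma\circ c$. This recolouring preserves the digraph.

**Lemma 4** (rigidity). *For every uncoloured embedding $f$ of $X^+$ in an $I$-poset, there is an automorphism $\sigma$ of the frame with $c(f(x))=\sigma c(x)$ for all $x\in X$.*

*Proof.* Two copies $B_1,B_2$ of $B$ in the left $W$, in this order, receive the same colour pattern $\tau:B\to I$ under $f$. If $c(b)\le c(b')$, then $b$ in $B_1$ is below $b'$ in $B_2$, so $\tau(b)\le\tau(b')$. Hence $\tau=\sigma\circ c$ for an order-preserving map $\sigma:I\to I$. This map has three further properties.

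1. $w_{\sigma i}\ge w_i$, by richness.
2. If $\sigma i\ll\sigma j$, then $i\ll j$. Indeed, the points of colour $i$ in $B_2$ must be below those of colour $j$ in $B_1$. In particular, $\sigma$ preserves linked pairs.
3. If $j\ne l$, $\sigma j=\sigma l$, and neither of $j,l$ is $\ll$ the other, then $w_{\sigma l}\ge w_j+w_l$. Indeed, assume $l\not\le j$ by symmetry. The points of colour $l$ in $B_1$ are then incomparable with those of colour $j$ in $B_2$.

Let $I_0$ be the set of periodic points of $\sigma$. On $I_0$, the map $\sigma$ is a permutation of finite order. So it preserves the weights and preserves and reflects both $\le$ and $\ll$ there.

Suppose $I_0\ne I$. Then there is a linked pair $i\in I_0$, $j\notin I_0$. Applying a power of $\sigma$, we may assume $\sigma j\in I_0$. Choose $l\in I_0$ with $\sigma l=\sigma j$. Since $w_{\sigma l}=w_l$, property 3 gives $j\ll l$ or $l\ll j$.

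Assume $i\le j$; the other case is dual. Then $\sigma i\le\sigma l$ is a linked pair, hence so is $i\le l$. By (1), $j\ll l$ gives $i\ll l$, while $l\ll j$ gives $i\ll j$. Both are contradictions. Thus $\sigma$ is an automorphism.

The right $W$ similarly gives an automorphism $\sigma'$. Comparing points of equal colour in the two copies of $W$ gives $\sigma i\le\sigma'i$ for all $i$. As $I$ is finite, this forces $\sigma=\sigma'$. Finally, a point $x\in X$ of colour $i$ satisfies $\sigma i\le c(f(x))\le\sigma'i$. ∎

**Lemma 5** (transfer). *Let $\mathcal X$ be a class of countable connected $I$-posets. If the uncoloured posets $X^+$, for $X\in\mathcal X$, are wqo or bqo, then so is $\mathcal X$. The same holds with a distinguished point in each $X$.*

*Proof.* Discard the finitely many members of size at most $|W|$. If $X^+$ has an uncoloured embedding in $Y^+$, then Lemma 4 embeds some $\sigma X$ in $Y^+$. The image is connected, so it lies in one summand, which must be $Y$. Thus $\sigma X\le Y$. Let $m$ be the number of automorphisms of the frame.

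For wqo, Ramsey's theorem gives, in any sequence, a subsequence $(X_n)$ and a fixed $\sigma$ with $\sigma X_n\le X_{n+1}$. Then $X_0=\sigma^mX_0\le X_m$.

For bqo, let $f$ be a bad array in $\mathcal X$. For $A=\{a_0<a_1<\cdots\}$ put $g(A)=f(\{a_0,a_m,a_{2m},\dots\})$. Classify $A$ by the set of $\sigma$ with $\sigma g(A)\le g(A^-)$. This set is constant on some $[S']^\omega$, and it is nonempty there by hypothesis. Iterating $m$ times gives
$$f(\{a_0,a_m,\dots\})\le f(\{a_m,a_{2m},\dots\}),$$
contrary to badness. ∎

**Lemma 6** (packing). *Let $\mathcal T$ be a wqo class of finite $I$-posets. Fix an isomorphism-closed family of nonempty $I$-posets, called marked. Let $X_n\in\mathcal T$ be connected, with marked subsets $Y_n,Y_n'$ such that the distance from $Y_n$ to $Y_n'$ in $X_n$ tends to infinity. Then the maximum number $\nu(X_n)$ of pairwise disjoint marked subsets of $X_n$ is unbounded.*

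*Proof.* Otherwise pass to an increasing subsequence on which $\nu$ is constant. Embed $X_n$ in $X_l$, where the distance from $Y_l$ to $Y_l'$ exceeds $|X_n|$. The image is connected, so it misses $Y_l$ or $Y_l'$. Hence $\nu(X_l)>\nu(X_n)$, a contradiction. ∎

A *strand* is an $I$-poset admitting a linear order $\triangleleft$ such that $x\triangleleft z\triangleleft y$ implies $x\prec y$. Shortest paths and subsets of strands are strands. By compactness, an $I$-poset is a strand if all its finite subsets are.

In a strand, an arrow cannot jump forward over a point. So a path from $x$ to a later point $y$ visits every point between them, and connected subsets are intervals. A connected strand is thus enumerated as $(x_t)$ by an interval of $\mathbb Z$, with $x_t\to x_{t+1}$ throughout.

## 5. Proof of Theorem A

In (d), the implications $1\Rightarrow2\Rightarrow3$ follow from Section 2. Condition 3 makes $\mathcal C$ wqo, by considering principal ideals, so Proposition 2 gives $3\Rightarrow4$.

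We prove (a), (b), the first assertion of (c), and (d) $4\Rightarrow1$ together. In (c), read "labelled bqo" for "bqo" in conclusions about classes of structures. In (d), these conclusions concern only the finite members.

Each hypothesis passes to hereditary subclasses and implies that $\mathcal C$ is wqo. So we may take an inclusion-minimal counterexample $\mathcal C$ to the implication in question.

The class $\mathcal C$ is a finite union of ages, and the age of any member of $\widetilde{\mathcal C}$ lies in one of them. By minimality, $\mathcal C$ is itself an age. Moreover $\mathcal C=\operatorname{Age}(M)$ for a sequential $M$. This is assumed in (d), and otherwise follows from Proposition 2. For (a), note that the ages in $\mathcal C$ form an order-preserving image of $\widetilde{\mathcal C}$.

### Step 1. Colouring $M$

Call an infinite subset of $M$ *rising* if each of its points is below almost all of its points. Define *falling* dually. Partition a cofinite subset of $M$ into as few rising or falling sets $M_i$ as possible, and give $M_i$ colour $i$.

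Join two distinct colours $i,j$ unless, after deleting finitely many points, all pairs in $M_i\times M_j$ stand in the same relation (below, above or incomparable). Delete finitely many points so that this uniformity holds exactly for all unjoined pairs of colours.

A rising $M_i$ and a falling $M_j$ are never joined. Indeed, let $x$ range over $M_i$ and $y$ over $M_j$.

- If some $y<x$, then almost all of $M_j$ is below almost all of $M_i$.
- If pairs $x<y$ occur outside every finite set, then all of $M_i$ is below all of $M_j$.
- Otherwise, suitable cofinite subsets of $M_i$ and $M_j$ are mutually incomparable.

Fix a component $I$ of the graph of joined colours, and put $N=\bigcup_{i\in I}M_i$. We assume in Steps 1–5 that its colours are rising. For a falling component, apply these steps to the duals of $M$ and $\mathcal C$.

For $i,j\in I$, define:

- $i\le j$ if every point of $M_i$ is below some point of $M_j$, hence below almost all of them;
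- $i\ll j$ if some point of $M_j$, hence almost every point, is above all of $M_i$;
- $w_i$ as the least width of a cofinite subset of $M_i$.

The relation $\le$ is reflexive and transitive. It is antisymmetric, since $i\le j\le i$ makes $M_i\cup M_j$ rising. The relation $\ll$ is irreflexive, is contained in $\le$, and satisfies (1).

If $i\not\le j$, then almost every point of $M_i$ is below no point of $M_j$. So after another finite deletion, $N$ satisfies the conditions defining an $I$-poset. Joined colours are then linked, and $I$ is a frame.

If infinitely many points of $M_j$ are below $x\in N$, then all are, and $j\ll c(x)$. Together with the definition of $\le$, this gives:
$$\text{for every }x\in N,\quad x\prec y\text{ for almost all }y\in N.\tag{3}$$

### Step 2. The tail class

Let $\mathcal T$ be the class of finite $I$-posets that embed in every cofinite subset of $N$. By (3), it is closed under sums. It contains an antichain of size $w_i$ in each colour $i$, so it contains a rich $B$. Define $W$ and $X^+$ from this $B$.

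Fix a copy of $W$ in $N$. Let $N_0$ be the cofinite set of points $y$ with $x\prec y$ for every $x$ in this copy. For finite $X\subseteq N_0$, (3) shows that $X^+$ embeds in $N$. By Lemma 5, the connected finite subsets of $N_0$ are wqo. By Higman's theorem, all finite subsets of $N_0$ are wqo.

The coloured ages of the cofinite subsets of $N_0$ therefore have a least member, which is $\mathcal T$. After a last finite deletion, we may assume
$$\operatorname{Age}(N)=\mathcal T.$$

Do this for every component, and let $E$ be the finite set of all deleted points. Each $z\in E$ has the same relation to almost all points of any given rising or falling set. Choose a finite $E'\subseteq M\setminus E$ such that the relation between $z\in E$ and $y\notin E\cup E'$ depends only on $z$ and $c(y)$.

### Step 3. In (c), finite distances in members of $\mathcal T$ are bounded

Suppose $X_n\in\mathcal T$ has points $x_n,y_n$ at finite distance $d_n$, with $d_n$ strictly increasing. For some $n<l$ there is an uncoloured embedding of $(X_n^+,x_n,y_n)$ in $(X_l^+,x_l,y_l)$.

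By Lemma 4, we get a path of length $d_n$ from $x_l$ to $y_l$ in $X_l^+$. No arrow goes to a later summand, so this path stays in $X_l$. Hence $d_l\le d_n$, a contradiction.

### Step 4. The class $\widetilde{\mathcal T}$ is bqo

Every member is a sum of connected members, and the relations between summands are determined by their order and the colours. By Laver's theorem, it suffices to treat the connected members.

**Case 1: some $Y\in\mathcal T$ embeds in no connected member of $\mathcal T$.**

Enlarge $Y$ so that, for each of the finitely many frame automorphisms $\sigma$, the condition $\sigma Y\in\mathcal T$ implies $\sigma\mathcal T\subseteq\mathcal T$. Since $\sigma$ has finite order, it then implies $\sigma\mathcal T=\mathcal T$.

Let $\mathcal D\subseteq\mathcal C$ be the hereditary class generated by the uncoloured posets $X^+$ with $X\in\mathcal T$ connected. Let $Z$ be the sum of $2|W|+1$ copies of $Y$.

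Suppose $Z^+$ has an uncoloured embedding in such an $X^+$. One of the copies of $Y$ lands inside $X$, so Lemma 4 gives $\sigma Y\le X$. But then $\sigma^{-1}X$ is a connected member of $\mathcal T$ containing $Y$, a contradiction. Hence $\mathcal D\ne\mathcal C$, and $\widetilde{\mathcal D}$ is bqo by minimality.

In a connected $X\in\widetilde{\mathcal T}$, every finite set lies in a finite connected set. So the uncoloured poset $X^+$ belongs to $\widetilde{\mathcal D}$. Lemma 5 finishes this case. In (c), instead regard the colours as part of the labels.

**Case 2: every member of $\mathcal T$ embeds in a connected member.**

By Lemma 3 and Step 3, this case does not occur in (c).

*All members of $\widetilde{\mathcal T}$ are strands.* Otherwise choose a connected rich $Y\in\mathcal T$ that is not a strand. Embed a sum $Y_1\oplus\dots\oplus Y_n$ of copies of $Y$ in a connected member. Let $X_n$ consist of $Y_1$, $Y_n$ and a shortest path from $Y_1$ to $Y_n$.

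By (2) there is an arrow from $Y_n$ to $Y_1$, so $X_n$ is connected. Mark the non-strands. Every marked subset meets $Y_1\cup Y_n$, so $\nu(X_n)\le2|Y|$. This contradicts Lemmas 3 and 6.

*Each $Y\in\mathcal T$ embeds in almost all connected members of $\mathcal T$.* We may assume that $Y$ is connected and rich. Suppose arbitrarily large connected $Z\in\mathcal T$ omit $Y$. Embed $Y\oplus Z\oplus Y$ in a connected member, which is a strand.

The three summands are intervals, and they appear in the given order. For example, if the first $Y$ came after $Z$, the first point $z$ of $Z$ would satisfy both $z\prec y$ and $y\prec z$ for a point $y\in Y$ of its own colour, contrary to (2).

All copies of $Y$ in this strand are intervals, and none lies inside $Z$. Thus two successive copies are separated by at least $|Z|-2|Y|$ points. The interval they span is connected: it has all forward arrows between consecutive points, and (2) gives an arrow from the second copy to the first. It contains exactly two copies of $Y$. Marking the copies of $Y$ contradicts Lemma 6.

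By Lemma 1, the finite connected members are bqo. This suffices for (d).

For (a), the infinite connected members are wqo by Lemma 5, so they form finitely many ideals. Any three members of an ideal embed as infinite intervals in one connected strand, and two of these intervals are nested. By Dilworth's theorem, each ideal is a union of two chains, which are well-ordered up to mutual embeddability. So the class is bqo.

For (b), the pointed finite connected members are wqo by Lemma 5, so they form finitely many ideals. In each ideal, take the union of a cofinal increasing sequence. This gives finitely many pointed connected strands $(Z,z)$ in $\widetilde{\mathcal T}$.

Let $(X,x)$ be any pointed connected member of $\widetilde{\mathcal T}$. Its finite connected subsets containing $x$ form a directed family, so they all have pointed embeddings in one of these $(Z,z)$. Each has only finitely many such embeddings, because its image is an interval containing $z$. By König's lemma, $(X,x)$ embeds in $(Z,z)$.

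Thus $X$ is isomorphic to an interval of $Z$ containing $z$. Under inclusion these intervals embed in the bqo $(\omega+1)\times(\omega+1)$. This completes Step 4.

### Step 5. The part attached to $E'$

*There is a family $\mathcal H$ of subsets of $N$, bqo under inclusion and finite in (c), such that every subset of $N$ has the form $H\oplus X$ with $H\in\mathcal H$ and $X\cap E'=\varnothing$.*

Let $A$ be the set of points of $N$ reachable from $E'\cap N$. Then $N=A\oplus(N\setminus A)$. If $A$ is finite, let $\mathcal H$ consist of its subsets.

Suppose $A$ is infinite. Out-degrees are finite by (3), so König's lemma gives a path $R:y_0\to y_1\to\cdots$ with $y_t$ at distance $t$ from $y_0$. This is impossible in (c), by Step 3. In the other cases, $R$ is a strand, and we claim that $N\setminus R$ is finite.

Suppose not. Then infinitely many points $z\notin R$ have a colour linked to some colour $j$ that occurs infinitely often on $R$. This is immediate if every colour occurs infinitely often on $R$, and otherwise follows from connectedness of the frame.

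By (3), we can choose points $u,u',z,v',v$, each $\prec$ all the later ones, where $z$ is such a point and $u,u',v',v$ have colour $j$ and occur in this order on $R$. Let $Y$ consist of $z$ and the segment of $R$ from $u$ to $v$. We can make $Y$ avoid any prescribed finite set.

The set $Y$ is not a strand. Suppose it had a strand order $\triangleleft$ with $z\triangleleft u$. According as $u'$ lies before, between or after these two points, we would have $u'\prec u$, $z\prec u$ or $z\prec u'$. Each contradicts (2). Thus $u\triangleleft z$, and similarly $z\triangleleft v$. But the path along $R$ from $u$ to $v$ avoids $z$, which is impossible in a strand.

Fix one such $Y$, and choose another, $Y'$, arbitrarily far out. Their union with the intervening segment of $R$ is connected by (2). It becomes a strand after deleting two points, so it has at most two disjoint non-strand subsets. Since out-degrees are finite, the distance from $Y$ to $Y'$ tends to infinity. This contradicts Lemma 6 and proves the claim.

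Put $A_0=(N\setminus R)\cup(E'\cap N)$. Choose $t_0$ such that $a\prec y_t$ for all $a\in A_0$ and $t\ge t_0$. Put $A_1=A_0\cup\{y_s:s<t_0\}$, and let $\mathcal H$ consist of the sets
$$A'\cup\{y_s:t_0\le s<t\},\qquad A'\subseteq A_1,\quad t_0\le t\le\omega.$$
This family is a finite union of well-orders. Splitting a subset of $N$ at its first missing $y_t$ with $t\ge t_0$, if there is one, gives the required decomposition.

### Step 6. Assembly

Let $M^*$ be a nonprincipal ultrapower over $\mathbb N$ of the coloured poset $M$. Every $P\in\widetilde{\mathcal C}$ embeds in $M^*$; fix such an embedding for each $P$.

For each component $I$, the corresponding part $N^*$ has coloured age $\mathcal T$, and $N^*=N\oplus(N^*\setminus N)$ by (3). Step 5 therefore gives
$$P\cap N^*=H_I\oplus X_I,\qquad H_I\in\mathcal H,\quad X_I\in\widetilde{\mathcal T},\quad X_I\cap E'=\varnothing.$$
Assign to $P$ the tuple $\bigl(P\cap E,(H_I,X_I)_I\bigr)$. Compare $P\cap E$ and the $H_I$ by inclusion, and the $X_I$ by coloured embeddability. By Steps 4 and 5, these tuples form a bqo.

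This assignment reflects the order, because the inclusions and the embeddings of the $X_I$ combine into an embedding of $P$. Indeed:

- relations between $H_I$ and $X_I$ depend only on colours;
- relations between different components depend only on colours;
- the relation of a fixed $z\in E$ to a point of $X_I$ depends only on that point's colour.

In (c), the sets $P\cap E$ and $H_I$ lie in one fixed finite set, so their labels contribute only finitely many further bqo factors.

Thus $\mathcal C$ is not a counterexample. Finally, the same proof of (c), restricted to finite structures and with Higman's theorem in place of Laver's, shows that $\mathcal C$ is labelled wqo. ∎

## 6. Width three: proof of Theorem B

Fix an irrational $\alpha\in(0,1)$, and let $Tt=t+\alpha\bmod1$. This rotation is minimal and is ergodic for Lebesgue measure. Put
$$\Gamma_\alpha=\{(x,y)\in(0,1)^2:\ y-x\in\{\alpha,\,0,\,\alpha-1\}\}.$$
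This set consists of three increasing segments $U,D,L$, from top to bottom. The segment $D$ is the diagonal, and $U\cup L$ lies on the graph of $T$.

Choose a countable dense $M\subseteq\Gamma_\alpha$ in which no two points share an abscissa or an ordinate. The two coordinate orders make $M$ a bichain, whose finite subsets are $4321$-avoiding permutations. The intersection of the two orders is a poset of width three and dimension two. Let $G$ be its incomparability graph.

Bichain embeddings are poset embeddings, and poset embeddings are graph embeddings. So it suffices to show that the age of the bichain is wqo and the age of $G$ is not bqo.

### The age of the bichain is wqo

Let $X_0,X_1,\dots$ be finite subsets of $M$. Around each point of $X_0$, choose an open subsegment of $\Gamma_\alpha$ so small that every transversal of these subsegments is a copy of $X_0$. If $X_0$ embeds in no later $X_n$, then infinitely many $X_n$ miss the same subsegment $S$. It thus suffices to show that the finite subsets of $M\setminus S$ are wqo.

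Let $J$ be the interval of abscissas of $S$. Let $h(t)$ be the first point of $t,Tt,T^2t,\dots$ lying in $J$. By minimality and compactness, the hitting time is bounded. Hence $[0,1)$ splits into finitely many intervals on each of which $h$ and $h\circ T$ are translations.

Put $h_1=h\circ T$ if $S\subseteq D$, and $h_1=h$ otherwise. Since $h(Tt)=h(t)$ for $t\notin J$, we have
$$h_1(x)=h(y)\qquad\text{for all }(x,y)\in M\setminus S.$$
List the points of a finite subset in nondecreasing order of this common value. Replace each point by the pair of intervals containing its coordinates. This gives a word over a finite alphabet.

Two abscissas in different intervals are compared by their letters. Two in the same interval are compared by their positions in the word. The same holds for ordinates. So a subword embedding gives a bichain embedding, and Higman's theorem applies.

### The age of $G$ is not bqo

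We use two known theorems, both valid for infinite structures; see [PZ, §7].

- If a bichain has no nontrivial common interval, then its intersection order is prime (Zaguia).
- The comparability and incomparability graphs of a prime poset are prime, and a prime comparability graph has at most two transitive orientations (Gallai, Kelly).

Suppose a common interval of our bichain has at least two points. Let $J_1,J_2$ be the open intervals spanned by its abscissas and by its ordinates. Density in $D$ gives $J_1=J_2$. Density in $U\cup L$ gives $TJ_1\subseteq J_1$ up to a null set. By ergodicity $J_1=(0,1)$, so the common interval is all of $M$.

Thus $G$ and its complement are prime. A bichain is determined by $\le_1\cap\le_2$ and $\le_1\cap\ge_2$, which transitively orient the complement of its graph and the graph itself. Consequently, the only bichains on $M$ with graph $G$ are the four obtained from ours by exchanging the two orders and by reversing both.

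**Lemma 7.** *Let $a=(t,t)\in M$, and let $V$ be an open neighbourhood of $\{(t,t),(1-t,1-t)\}$. There is a finite $F\subseteq M$ containing $a$ such that every graph embedding $G[F]\to G$ sends $a$ into $V$.*

*Proof.* Otherwise there are graph embeddings $f_n$, defined on an increasing sequence of finite sets exhausting $M$, with $f_n(a)\notin V$. Pass to a subsequence on which the images of each point converge, and the coordinate comparisons between the images of each pair stabilize.

The stable comparisons define a bichain on $M$ with graph $G$. Compose the $f_n$ with a suitable fixed element of the group generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(1-x,1-y)$. We obtain maps $g_n$ into $\Gamma_\gamma$, where $\gamma\in\{\alpha,1-\alpha\}$, that eventually preserve both orders on every finite set.

Every point of $M$ lies in a three-element antichain. To see this, note that $U$ and $L$ are mutually incomparable, that each point of $D$ is incomparable with open subsegments of both, and that each point of $U\cup L$ is incomparable with an open subsegment of $D$. From left to right, any three-element antichain uses the upper, middle and lower segments. So $g_n$ eventually sends each point to the corresponding segment of $\Gamma_\gamma$.

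Write $\lim g_n(x,y)=(\xi(x),\eta(y))$, and extend $\xi,\eta$ to nondecreasing maps $(0,1)\to[0,1]$. These maps have only countably many discontinuities. By density, for almost every $s$ in the sense of Lebesgue measure,
$$\eta(s)=\xi(s),\qquad \eta(Ts)-\xi(s)=Ts-s+\gamma-\alpha.$$
Hence $u(s)=\xi(s)-s$ satisfies $u\circ T=u+\gamma-\alpha$ almost everywhere. Integration gives $\gamma=\alpha$. By ergodicity, $u$ is almost everywhere constant. Since $0\le\xi\le1$, the constant is zero.

By monotonicity, $\xi$ and $\eta$ are both the identity. So $g_n(a)\to a$, and $f_n(a)$ tends to $(t,t)$ or $(1-t,1-t)$. This is a contradiction. ∎

Choose points $a_n\in M\cap D$ with pairwise disjoint neighbourhoods $V_n$ as in Lemma 7, and let $F_n$ be the corresponding finite sets. Choose an infinite set $Z_n\subseteq M\cap V_n$ so close to $a_n$ that replacing $a_n$ by any point of $Z_n$ gives an isomorphic copy of $F_n$.

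For $n<m$, let $X_{n,m}$ consist of $F_n$ and $|F_m|+1$ points of $Z_n$. Suppose $G[X_{n,m}]$ embeds in $G[X_{m,l}]$, where $n<m<l$. By Lemma 7, those $|F_m|+1$ points are sent into $V_n$. Their images avoid $Z_m$, so they all lie in $F_m$, which is impossible.

Hence $\{n<m<\cdots\}\mapsto G[X_{n,m}]$ is a bad array. ∎

## 7. Superexponential profile: proof of Theorem C

We may assume $\varepsilon(n)\ge(\log n)^{-1/2}$ for $n\ge2$. Choose positive integers $m_0<m_1<\cdots$ such that $\varepsilon(n)\le2^{-k-2}$ whenever $n>m_{k-1}$. Let $u_k$ be a periodic sequence on $m_k$ letters that contains every word of length $m_k$.

Give the positive integer $2^k(2j+1)$ the colour $(k,u_k(j))$. Join two integers if they are consecutive or have the same colour. Let $\mathcal G$ be the age of this graph.

**The class $\mathcal G$ is wqo.** The colour at each position recurs periodically. So every member of $\mathcal G$ embeds in every sufficiently long interval.

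Consider finite sets $X_0,X_1,\dots$ such that $X_0$ embeds in no later one. Their maximal runs of consecutive integers then have length at most $2^k$, for some fixed $k$. Each run contains at most one multiple of $2^k$.

The *type* of a run is its word of colours, with the colour of that multiple replaced by $*$. There are finitely many types. Describe $X_n$ by the following data:

- one vector counting, by type, its runs without $*$;
- a list with one vector for each replaced colour, counting by type the runs that contain this colour.

By Higman's theorem, some description is dominated by a later one. This gives a type-preserving injection of runs that renames the replaced colours injectively, which is a graph embedding.

**Counting.** Let $m_{k-1}<n\le m_k$, and put $r=\lfloor n/2^{k+1}\rfloor\ge2\varepsilon(n)n-1$. Consider the intervals $\{a+1,\dots,a+n\}$ with $2^{k+1}\mid a$, viewed as graphs on $\{1,\dots,n\}$.

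The colours realize every partition of the $r$ positions $2^k(2j+1)$, $0\le j<r$. So the number of distinct graphs obtained is at least the Bell number $B_r=r^{(1-o(1))r}$.

In each of these graphs, the edges between odd and even vertices form exactly the path $1,2,\dots,n$. An isomorphism from a given graph onto one of them is therefore determined by the preimage of the set of odd vertices and the preimage of $1$. So each isomorphism type occurs at most $n2^n$ times. For large $n$, the number of types is at least
$$\frac{B_r}{n2^n}\ \ge\ n^{(2-o(1))\varepsilon(n)n}\ \ge\ n^{\varepsilon(n)n}.\qquad∎$$

## References

- **[AABRV]** M. Albert, M. Atkinson, M. Bouvel, N. Ruškuc, V. Vatter, *Geometric grid classes of permutations*, Trans. Amer. Math. Soc. 365 (2013).
- **[AS]** O. Angel, Y. Spinka, *Geometric random graphs on circles*, arXiv preprint (2019).
- **[BBR]** D. Bevan, R. Brignall, N. Ruškuc, *On cycles in monotone grid classes of permutations*, arXiv:2410.05834.
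- **[DL]** M. Dumas, A. Lopez, *Well-quasi-ordered classes of bounded clique-width*, LICS 2026; arXiv:2601.18571.
- **[DMT]** J. Duron, N. Mählmann, S. Toruńczyk, *Hereditary 2-WQO graph classes have bounded clique-width*, arXiv:2607.10939.
- **[F]** R. Fraïssé, *Theory of Relations*, revised edition, North-Holland, 2000.
- **[L]** R. Laver, *On Fraïssé's order type conjecture*, Ann. of Math. 93 (1971), 89–111.
- **[LRZ]** V. Lozin, I. Razgon, V. Zamaraev, *Well-quasi-ordering versus clique-width*, J. Combin. Theory Ser. B 130 (2018), 1–18.
- **[P]** Y. Pequignot, *Towards better: a motivated introduction to better-quasi-orders*, EMS Surv. Math. Sci. 4 (2017), 185–218.
- **[PZ]** M. Pouzet, I. Zaguia, *Hereditary classes of ordered sets of width at most two*, arXiv:2112.02633.
- **[R]** R. Rado, *Partial well-ordering of sets of vectors*, Mathematika 1 (1954), 89–95.
- **[T]** S. Thomassé, *On better-quasi-ordering countable series-parallel orders*, Trans. Amer. Math. Soc. 352 (2000), 2491–2505.
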